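\documentclass[aps,twocolumn,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\let\vec=\mathbf
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\Mag}{\bm{\mathcal M}}
\newcommand{\core}{\mathfrak{m}}
\newcommand{\aB}{a_{\rm B}}
\newcommand{\He}{{}^{4}\textrm{He}}

\begin{document}

\title{Magnetic flux of spin-0 superfluid vortices at any density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic flux of a vortex in a spin-0 superfluid has been known only to
leading order in the density. We show that at any density it is the sum of a
bulk term, fixed by the mean inner potential of the fluid, and a core moment to
which single atoms do not contribute. For a dilute gas we obtain the next three
orders in the density. For Helium-4 we find $2.36\times10^{-10}$ flux quanta,
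with relative corrections that we estimate to be of order $10^{-3}$. The bulk
term returns along the boundary of the fluid and is invisible to a pickup loop.
We calculate the flux that does escape from a dilute gas, which is due to
$d$-wave collisions and is cubic in the density.
\end{abstract}

\maketitle

{\bf Introduction.}
A superfluid of neutral atoms transports no charge, yet each of its atoms is an
extended charge distribution. The fluid therefore has electric and magnetic
structure wherever it is inhomogeneous, most notably in the core of a quantized
vortex. If the atoms have no spin or orbital angular momentum, as in $\He$, any
magnetic field in the core must come from the motion of this internal charge.

Kosevich showed that a density gradient polarizes such a fluid even when its
atoms do not interact~\cite{Kosevich}, and Natsik estimated the magnetic field
of a vortex from the polarization due to van der Waals forces~\cite{Natsik}.
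Cherman, Jacobson, Sen and Yaffe organized these mechanisms in an effective
field theory (EFT)~\cite{CJSY}. At leading order in the density they found that
a vortex of circulation $\kappa=2\pi\hbar/M$ carries the flux
\begin{equation}
 \Phi\simeq\mu_0\,q_1\kappa\,\bar\phi^2,\qquad q_1=Zea^2/6,
 \label{eq:old}
\end{equation}
and named this the vortex magnetic effect (VME). Here $M$, $Z$ and $a$ are the
mass, atomic number and charge radius of an atom, and $\bar\phi^2$ is the
condensate density. At this order $\bar\phi^2$ cannot be told apart from the
total density $n$, although in helium it is only about $0.07n$~\cite{Glyde}.
Reference~\cite{CJSY} estimated $\Phi\approx10^{-10}\Phi_0$ for helium, where
$\Phi_0=\pi\hbar/e$, with an uncertainty of an order of magnitude, and proposed
measuring it with a SQUID. We know of no calculation of the flux beyond this
order.

Our aim is to remove the restriction to low density. We will show that at zero
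temperature
\begin{equation}
 \Phi=\kappa\bar V/c^2+\mu_0\core ,
 \label{eq:main}
\end{equation}
where $\bar V$ is the mean inner potential of the uniform fluid~\cite{Bethe}
and $\core$ is a magnetic moment per unit length, localized at the core, which
vanishes for undistorted atoms. The first term contains Eq.~\eqref{eq:old}. We
will also show that this term is cancelled exactly at the boundary of the
fluid, so that the proposed measurement would not detect it.

It may be surprising that a strongly coupled liquid obeys so simple a formula.
The positions of the atoms in helium are indeed strongly correlated, but their
electron clouds are barely distorted. Galilean invariance lets us keep the
correlations exactly and expand only in the distortion.

We begin with undistorted atoms, for which the field can be found in any
many-body state. We then include distortions of clusters of any size and derive
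Eq.~\eqref{eq:main} from two assumptions stated below. In a dilute gas both
terms can be calculated in a controlled expansion. For liquid helium we
calculate the leading term, while the size of the corrections is an estimate
and not a bound. Throughout we work to leading order in $1/c^2$.

{\bf Underlying physics.}
Consider an atom in its nondegenerate, spherically symmetric ground state, with
charge density $\rho_1$ about its center of mass. Its electric current is the
sum of a convective part and an internal part, and time reversal makes the
ground state average of the internal part vanish. Undistorted atoms therefore
carry the current $\vec J=\rho_1*\hat{\vec j}$, where $\hat{\vec j}$ is the
particle current operator and $*$ denotes convolution. No expansion in gradients
or in $m_e/M$ is involved. As in Refs.~\cite{Kosevich,CJSY} we write
$\rho_1=-q_1\nabla^2w$, where $w$ is spherically symmetric, integrates to one,
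and decays exponentially outside the atom. The Biot--Savart law inverts the
Laplacian and gives $\vec A=\mu_0q_1\,w*\hat{\vec j}$. The flux through any
closed curve $C$ is then
\begin{equation}
 \Phi_C=\mu_0q_1\oint_C d\bm\ell\cdot\langle w*\hat{\vec j}\rangle .
 \label{eq:onebody}
\end{equation}
This holds in every state, however strongly correlated.

Suppose first that $C$ lies in the fluid and encircles a vortex at a large
distance. With the normal component at rest,
$\langle\hat{\vec j}\rangle=n_s\vec v_s$ by the definition of the superfluid
density $n_s$. Hence, at any temperature,
\begin{equation}
 \Phi=\mu_0q_1\kappa\,n_s
 =2\,\frac{m_e}{M}\,|\chi|\,\frac{n_s}{n}\,\Phi_0 .
 \label{eq:ns}
\end{equation}
The second form uses Langevin's diamagnetic susceptibility
$\chi=-\mu_0nq_1e/m_e$. The same atomic moment is known to link $\chi$ to the
mean inner potential~\cite{Rosenfeld}, and $\chi$ also appears in the
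flexoelectric response of crystals~\cite{StengelVanderbilt}.

The condensate density does not enter Eq.~\eqref{eq:ns}. This can be checked
without hydrodynamics. Since $w$ is even and normalized,
$\int d^3x\,\x\times\vec A=\mu_0q_1\vec L/M$, where $\vec L$ is the total
angular momentum. For $N$ atoms in an axisymmetric state with $L_z=N\hbar$, the
volume average of the flux through coaxial circles is therefore exactly
$\mu_0q_1\kappa n$.

Suppose instead that $C$ stays more than a few atomic radii away from the fluid.
Then Eq.~\eqref{eq:onebody} gives $\Phi_C=0$. This applies to a loop around the
vessel, and equally to an immersed wire loop threaded by the vortex, since the
atoms do not enter the wire. The flux in the core returns through the layer in
which $\langle\hat{\vec j}\rangle$ falls to zero. The electric counterpart of
this statement was noted by Shevchenko and Konstantinov~\cite{SK}. It also fits
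the remark in Ref.~\cite{CJSY} that the coupling responsible for
Eq.~\eqref{eq:old} can be removed by a local redefinition of the potentials.

{\bf Effective theory.}
Interactions distort the atoms and so add to the current. Because electronic
excitations are gapped, we may treat the electrons adiabatically. The atoms then
move under $H=\sum_i\vec p_i^2/2M+U(\x_1,\dots,\x_N)$, where $U$ is invariant
under translations, rotations and reflections but is otherwise arbitrary. The
electronic ground state determines a charge density $\rho$, and first order
adiabatic perturbation theory gives a current $\vec J$ linear in the atomic
velocities~\cite{Nafie}. These obey the continuity equation along any
trajectory, and adding a common velocity $\vec v$ to all atoms changes $\vec J$
by $\rho\vec v$. All relations below are linear in the velocities, so they hold
for Heisenberg operators once products are symmetrized.

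Let $\rho^{(S)}$ be the charge density of a subset $S$ of the atoms with all
others removed. Inclusion and exclusion gives the identity
\begin{equation}
 \rho=\sum_S\rho_S,\qquad
 \rho_S=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}\rho^{(S')},
\end{equation}
and likewise for $\vec J$. Each cluster term is separately neutral, conserved
and boost covariant. If $\X_S$ is the center of mass of $S$ and $\y=\x-\X_S$, we
can therefore write $\vec J_S=\dot\X_S\,\rho_S(\y)+\vec i_S(\y)$. The internal
current $\vec i_S$ involves only relative velocities, and
$\dot\rho_S+\grad\cdot\vec i_S=0$ at fixed $\y$.

We apply the multipolar construction of Power, Zienau and Woolley~\cite{PZW} to
each cluster, defining
\begin{subequations}\label{eq:PM}
\begin{align}
 \vec P_S&=\int d^3y'\!\int_0^1\! ds\;\delta^3(\y-s\y')\,\y'\rho_S(\y'),\\
 \Mag_S&=\vec P_S\times\dot\X_S\nonumber\\
 &\quad+\int d^3y'\!\int_0^1\! ds\,s\,\delta^3(\y-s\y')\,
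   \y'\times\vec i_S(\y').\label{eq:Mdef}
\end{align}
\end{subequations}
Their sums over $S$ satisfy
\begin{equation}
 \rho=-\grad\cdot\vec P,\qquad \vec J=\partial_t\vec P+\grad\times\Mag .
 \label{eq:J}
\end{equation}
The first relation follows from neutrality. To verify the second, insert the
identity
\[
 \vec a(\y)=\grad\!\int_0^1\! ds\;\y\cdot\vec a(s\y)
 -\y\times\!\int_0^1\! ds\,s\,(\grad\times\vec a)(s\y)
\]
into $\int\vec i_S\cdot\vec a$, for any smooth test field $\vec a$. By
continuity, the first term yields the time derivative of $\vec P_S$ at fixed
$\y$. The second yields the curl of the integral in Eq.~\eqref{eq:Mdef}. The
remaining current is
$\dot\X_S\rho_S=\grad\times(\vec P_S\times\dot\X_S)-(\dot\X_S\cdot\grad)\vec P_S$,
whose last term converts the time derivative to one at fixed $\x$.

Expanding the delta functions in $\y'$ gives
\begin{equation}
 P_a=\hat d_a-\tfrac12\partial_b\hat Q_{ab}+\cdots,\quad
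 \mathcal M_a=\hat m_a-\partial_b\hat K_{ba}+\cdots,
 \label{eq:multipole}
\end{equation}
where the omitted terms have two or more derivatives. Each hatted density has
the form $\hat O=\sum_SO_S\,\delta^3(\x-\X_S)$, with
\begin{align}
 \vec d_S&=\textstyle\int\y\,\rho_S,\qquad
 Q_{S,ab}=\int y_ay_b\,\rho_S,\nonumber\\
 \vec m_S&=\textstyle\frac12\int\y\times\vec i_S+\vec d_S\times\dot\X_S,
 \label{eq:moments}\\
 K_{S,ba}&=\textstyle\frac13\int y_b(\y\times\vec i_S)_a
   +\frac12\epsilon_{acd}\,Q_{S,bc}\,\dot X_{S,d}.\nonumber
\end{align}

A single atom has $\vec d_S=\vec m_S=0$ and $Q_{S,ab}=-2q_1\delta_{ab}$. This
gives $\vec P=q_1\grad\hat n$ and $\Mag=q_1\grad\times\hat{\vec j}$, the
couplings found in Ref.~\cite{CJSY}. For a pair with separation $\R$, inversion
through the midpoint exchanges the identical atoms, so $\vec d_S$ again
vanishes. Symmetry allows
\begin{equation}
 {\rm tr}\,Q_S=-6\,q_2(R),\qquad \vec m_S=\eta(R)\,\R\times\dot\R .
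 \label{eq:pair}
\end{equation}
Both functions are properties of an isolated dimer. In particular, $\eta$ is
$eM/4m_p$ times its rotational $g$ factor~\cite{Wick}, with $m_p$ the proton
mass. At large $R$, both $q_2$ and $R^2\eta$ arise from dispersion forces and
fall as $R^{-6}$. We compute them for a solvable model in the Appendix.

We now make two assumptions.
(i) The cluster sums converge, so that the multipole densities are local
operators. This says that the electronic distortion dies off as atoms separate,
and it does not restrict the correlations between atomic positions.
(ii) Far from a vortex core, averages of local operators have the usual
hydrodynamic gradient expansion about the ground state, boosted to the local
superflow velocity.

{\bf Magnetic structure of a vortex.}
Take a stationary straight vortex along the $z$ axis at zero temperature. Then
$\langle\vec J\rangle=\grad\times\langle\Mag\rangle$ and nothing depends on $z$,
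so Amp\`ere's law gives $B_z=\mu_0\langle\mathcal M_z\rangle$. By
Eq.~\eqref{eq:multipole}, the flux through a coaxial circle of radius $r$ is
\begin{equation}
 \frac{\Phi(r)}{\mu_0}=\int_{r'<r}\! d^2x'\,\langle\hat m_z\rangle
 -\oint d\ell\;\hat r_b\langle\hat K_{bz}\rangle+\cdots .
 \label{eq:split}
\end{equation}
The line integral samples only the far region, where the flow velocity is
$\vec v=\kappa\,\hat{\bm\theta}/2\pi r$.

In the ground state at rest $\langle\hat K_{ba}\rangle=0$ by time reversal,
while isotropy requires
$\langle\hat Q_{ab}\rangle=-2\epsilon_0\bar V\delta_{ab}$. This defines
\begin{align}
 \epsilon_0\bar V&=-\tfrac16\langle{\rm tr}\,\hat Q\rangle\nonumber\\
 &=q_1n+\frac{n^2}{2}\int d^3R\;g(R)\,q_2(R)+\cdots,
 \label{eq:V}
\end{align}
where $g$ is the exact pair distribution function and the dots denote larger
clusters. The quantity $\bar V$ is Bethe's mean inner potential, the average
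electrostatic potential in the bulk in the absence of a surface dipole layer.
A boost shifts every $\dot\X_S$ by $\vec v$ and leaves $\rho_S$ and $\vec i_S$
unchanged. Equation~\eqref{eq:moments} then gives
\begin{equation}
 \langle\hat K_{ba}\rangle=-\epsilon_0\bar V\epsilon_{abd}\,v_d+O(r^{-2}).
\end{equation}
The second term of Eq.~\eqref{eq:split} thus tends to
$\epsilon_0\bar V\oint d\bm\ell\cdot\vec v=\epsilon_0\bar V\kappa$. The omitted
terms are line integrals of derivatives of densities that are odd under time
reversal. Such densities are $O(1/r)$, so these terms vanish as $r\to\infty$.

It remains to check that the area integral converges. The combination
$\langle\hat{\vec m}\rangle-\langle\hat{\vec d}\rangle\times\vec v$ is a boost
invariant axial vector, odd under time reversal. The only such quantity larger
than $O(r^{-4})$ in the gradient expansion is $\grad\times\vec v$, which
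vanishes outside the core. Also
$\langle\hat{\vec d}\rangle=O(\grad n)=O(r^{-3})$. Hence
$\langle\hat m_z\rangle=O(r^{-4})$, and
\begin{equation}
 \core\equiv\int d^2x\;\langle\hat m_z\rangle
\end{equation}
is finite. Taking $r\to\infty$ in Eq.~\eqref{eq:split} establishes
Eq.~\eqref{eq:main}. We have expanded neither in the density nor in $U$, and
have kept clusters of every size.

Now let the fluid end at a smooth cylindrical wall of large radius, represented
by a repulsive potential. For a circle outside the wall all derivative terms in
Eq.~\eqref{eq:multipole} integrate to zero, and only $\hat m_z$ survives. The
boundary layer is locally a flat surface boosted along itself, where
$\langle\hat{\vec m}\rangle=\langle\hat{\vec d}\rangle\times\vec v$. The flux
seen from outside is therefore
\begin{equation}
 \Phi_{\rm out}=\mu_0\,(\core+\kappa D),\qquad
 D\equiv\int_{\rm layer}\! dr\,\langle\hat d_r\rangle .
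 \label{eq:out}
\end{equation}
The bulk term has cancelled to all orders. Single atoms contribute to neither
$\core$ nor $D$, and pairs contribute only to $\core$. Integrating
$E_r=-\langle P_r\rangle/\epsilon_0$ across the layer shows that the potential
inside exceeds that outside by $\Delta\varphi=\bar V-D/\epsilon_0$. The returning
flux is thus $\Phi-\Phi_{\rm out}=\kappa\,\Delta\varphi/c^2$.

{\bf Analysis of the dilute limit.}
Let $a_s>0$ be the scattering length, and let all microscopic lengths be at most
of order $\ell$, with $n\ell^3\ll1$. The core size is
$\xi=(8\pi na_s)^{-1/2}$. Each multipole density can now be matched onto a
series of contact operators built from the atom field $\phi$. An operator with
$k$ powers each of $\phi$ and $\phi^\dagger$ and with $p$ gradients contributes
at order $n^k\xi^{2-p}$ to $\core$, and each loop costs a factor
$(n\ell^3)^{1/2}$~\cite{BraatenNieto}.

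An axial vector needs an even number of gradients, and at least two. For $p=2$
the only possibility is $i\grad\phi^{\dagger k}\times\grad\phi^k$, which changes
under a boost by a multiple of $\vec v\times\grad(\phi^{\dagger k}\phi^k)$. The
pair part of $\hat{\vec m}$ is boost invariant, so it cannot contain this
operator for any $k$. It starts at $k=2$, $p=4$, and contributes at order
$n^2/\xi^2\propto n^3$.

Larger clusters could contribute at this order only through $k=3$, $p=2$. By
Eq.~\eqref{eq:moments}, that operator would have to be accompanied by a term
$\grad(\phi^{\dagger3}\phi^3)$ in $\hat{\vec d}$. Such a term is linear in the
total momentum transfer, whereas three-atom matrix elements of $\vec d_S$ depend
only on relative momenta. It is therefore absent, and clusters of three or more
atoms contribute to $\core$ and to $D$ only at order $n^4$.

Below order $n^3$ the flux is thus entirely given by $\bar V$, which we obtain
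from the Hellmann--Feynman theorem, as in Tan's adiabatic relation~\cite{Tan}.
Add to $U$ the term $-\frac16\lambda\sum_{|S|\ge2}{\rm tr}\,Q_S$. Then
$\epsilon_0\bar V=q_1n+\partial_\lambda\mathcal E$ at $\lambda=0$, where the
ground state energy density is~\cite{LHY,Wu,BraatenNieto}
\[
 \mathcal E=\frac{2\pi\hbar^2a_sn^2}{M}
 \Big[1+\frac{128\,x^{1/2}}{15\sqrt\pi}+c_Wx\ln x\Big]+O(n^3),
\]
with $x=na_s^3$ and $c_W=8(4\pi/3-\sqrt3)$. Let $u_l(R)R^lY_{lm}$ be the zero
energy two-body solution in partial wave $l$, normalized so that $u_l\to1$ at
large $R$. First order perturbation theory gives
$\partial_\lambda a_s=M\bar q_2/4\pi\hbar^2$, with
$\bar q_2=\int d^3R\,q_2u_0^2$. Differentiating $\mathcal E$, we find
\begin{align}
 \frac{\Phi}{\mu_0\kappa}=q_1n+\frac{\bar q_2n^2}{2}
 \Big[&1+\frac{64\,x^{1/2}}{3\sqrt\pi}\nonumber\\
 &+4c_Wx\ln x\Big]+O(n^3).
 \label{eq:dilute}
\end{align}
One two-body constant fixes three orders beyond Eq.~\eqref{eq:old}, and none of
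them depends on the structure of the core. There is no $n^{3/2}$ term, which
would be present if the flux followed the condensate density.

We turn to $\core$. At low momentum, the interaction multiplies the $l$th
partial wave of a pair by $u_l(R)$. The operator $\R\times\dot\R$ is $2/M$ times
the relative angular momentum. It annihilates the $s$ wave, and odd waves are
absent for bosons, so the $d$ wave dominates. In the Gross--Pitaevskii vortex
$\psi=\sqrt n\,f(r)e^{i\theta}$, the pair amplitude before multiplication by
$u_l$ is
\[
 \psi(\x+\tfrac12\R)\,\psi(\x-\tfrac12\R)
 =\psi^2\big[1+\tfrac14(\R\cdot\grad)^2\ln\psi+\cdots\big].
\]
At second order in $\R$, the only components with nonzero relative angular
momentum about $z$ are those with $\pm2\hbar$,
\begin{equation}
 \Psi_\pm=\frac{\psi^2}{16}\,(R_x\pm iR_y)^2e^{\mp2i\theta}
 \Big(\sigma\mp\frac{2}{r^2}\Big),
\end{equation}
where $\sigma=r\,[f'/(rf)]'$. Including a factor $\frac12$ for counting pairs,
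\[
 \core=\frac12\cdot\frac{4\hbar}{M}\int d^2x\,d^3R\;\eta\,u_2^2\,
 \big(|\Psi_+|^2-|\Psi_-|^2\big).
\]
Here $|\Psi_+|^2-|\Psi_-|^2=-n^2f^4R_\perp^4\sigma/(32r^2)$, and the angular
average of $R_\perp^4$ is $8R^4/15$. Defining
$\bar\eta=\int d^3R\,R^4\eta\,u_2^2$, which converges since
$\eta\sim R^{-8}$, we obtain
\begin{align}
 \core&=-\frac{\kappa\bar\eta n^2}{30}\int_0^\infty\! dr\,
   f^4\Big(\frac{f'}{rf}\Big)'\nonumber\\
 &=\frac{2\kappa\bar\eta n^2}{15}\int_0^\infty\frac{dr}{r}\,f^2f'^2 .
\end{align}
The boundary term $f^3f'/r$ vanishes at both ends. With $s=r^2/\xi^2$,
Eq.~\eqref{eq:out} becomes
\begin{equation}
 \Phi_{\rm out}=\frac{8\pi\mathcal C}{15}\,\mu_0\kappa\,\bar\eta\,a_sn^3,
 \quad
 \mathcal C=\int_0^\infty\! ds\,\Big(\frac{df^2}{ds}\Big)^2,
 \label{eq:dwave}
\end{equation}
up to relative corrections of order $(n\ell^3)^{1/2}$.

The pure number $\mathcal C$ is not small. Multiply the profile equation
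$f''+f'/r-f/r^2+(1-f^2)f/\xi^2=0$ by $2r^2f'$ and integrate. With $h=1-f^2$,
this gives the known identity $\int ds\,h^2=2$~\cite{BMR}. The Cauchy--Schwarz
inequality then yields $1=-2\int ds\,h\,\partial_sh\le2\sqrt{2\mathcal C}$, so
$\mathcal C\ge1/8$. A vortex therefore does produce flux outside the fluid
whenever $\bar\eta\ne0$. This flux depends on the core profile, and is smaller
than the interior flux by two powers of $n\ell^3$.

{\bf Outlook.}
For $\He$ at low temperature and saturated vapor pressure,
$n=0.02184\,\text{\AA}^{-3}$~\cite{Donnelly}. The atomic susceptibility is
$\chi/4\pi n=-2.119\times10^{-5}\aB^3$, where $\aB$ is the Bohr
radius~\cite{Puchalski}. Thus $\chi=-8.62\times10^{-7}$,
$q_1=0.398\,e\aB^2$, and $\bar V\simeq0.44\,$V. Equation~\eqref{eq:ns} gives
\begin{equation}
 \frac{\Phi}{\Phi_0}=2.36\times10^{-10}\,\frac{n_s}{n}.
 \label{eq:helium}
\end{equation}
This agrees in order of magnitude with Ref.~\cite{CJSY}. The difference is that
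the large scattering length and the condensate depletion of helium are now
known to introduce no error in this term.

What Eq.~\eqref{eq:helium} omits at zero temperature is the distortion terms in
Eq.~\eqref{eq:V} and the core moment. The core of a helium vortex is thinner
than the atomic spacing, so we gauge $\core$ with the Onsager--Feynman trial
state, the ground state times $\prod_ie^{i\theta_i}$~\cite{Feynman}. At fixed
$\R$, the integral of $\vec v(\x+\frac12\R)-\vec v(\x-\frac12\R)$ over a large
disk is $\frac12\kappa\,\hat{\vec z}\times\R$. Pairs therefore give
\begin{equation}
 \core_{\rm trial}=\frac{\kappa n^2}{6}\int d^3R\;g(R)\,R^2\eta(R).
 \label{eq:trial}
\end{equation}

Dispersion forces give each atom of a helium pair a dipole
$d=eD_7\aB^8/R^7$ pointing away from its partner, with $D_7$ between $13$ and
$18.4$~\cite{Whisnant,Loktev}. These dipoles contribute $-Rd/3$ to $q_2$ and
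$Rd$ to $R^2\eta$. If we replace $g$ by a step at $R_0=2.7\,\text{\AA}$, the
pair term of Eq.~\eqref{eq:V} and the moment~\eqref{eq:trial} each change the
flux by a fraction of magnitude
\begin{equation}
 \frac{2\pi}{9}\,\frac{n\,eD_7\aB^8}{q_1R_0^3}\approx8\times10^{-4},
\end{equation}
with opposite signs. The distortions treated in the Appendix are several times
smaller. We have not computed those due to electron exchange, but expect them to
be comparable to the dispersion terms, since the two forces balance near
$3\,\text{\AA}$. We therefore estimate the relative corrections to
Eq.~\eqref{eq:helium} at zero temperature to be of order $10^{-3}$. They could
be calculated from the dimer functions in Eq.~\eqref{eq:pair} and a Monte Carlo
treatment of the core.

The same estimate gives $|\Phi_{\rm out}|\sim2\times10^{-13}\,\Phi_0$ per
vortex. With the SQUID noise of $4.5\times10^{-8}\,\Phi_0/\sqrt{\rm Hz}$
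considered in Ref.~\cite{CJSY}, resolving this would take more than
$10^{10}\,$s. A real wall also polarizes nearby atoms and adds to $D$, but that
signal is a property of the wall. An applied radial electric field acts in the
same way and can be made far larger. It produces the quantized R\"ontgen effect
of Leonhardt and Piwnicki~\cite{Leonhardt}, which appears to be the more
promising magnetic signature of a single vortex.

\onecolumngrid
\appendix
\section{Solvable Pair Model}

We compute $q_2$ and $\eta$ for Drude atoms. This shows that the constants in
Eqs.~\eqref{eq:dilute} and \eqref{eq:dwave} are not forced to vanish, and it
provides a check on Eqs.~\eqref{eq:main} and \eqref{eq:trial}.

Each atom is a heavy core of charge $e_0$, to which a particle of charge $-e_0$
and mass $m_0$ is bound with frequency $\omega$. If $\bm\zeta$ is the
displacement of this particle, then
$q_1=e_0\langle\bm\zeta^2\rangle/6=e_0\hbar/4m_0\omega$. Two atoms couple
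through
\begin{equation}
 m_0\omega^2\beta\,\big(\bm\zeta_1\cdot\bm\zeta_2
 -3\,\zeta_{1\parallel}\zeta_{2\parallel}\big),\qquad
 \beta=\frac{e_0^2}{4\pi\epsilon_0m_0\omega^2R^3},
\end{equation}
where $\parallel$ denotes the component along $\R$. We assume that a repulsive
core keeps $\beta\ll1$. The combinations $(\bm\zeta_1\pm\bm\zeta_2)/\sqrt2$ are
independent oscillators, with $\omega_\parallel^2=\omega^2(1\mp2\beta)$ and
$\omega_\perp^2=\omega^2(1\pm\beta)$. Since $\langle\bm\zeta_i\rangle=0$, the
second moment of the charge is $-e_0\sum_j\hbar/2m_0\omega_j$, summed over the
six modes. Expanding to second order in $\beta$ and subtracting the separate
atoms gives
\begin{equation}
 q_2=\tfrac32\,\beta^2q_1 .
\end{equation}

Next let $\R$ rotate at a small angular velocity $\Omega$ about a perpendicular
axis $z$. In the rotating frame this adds $-\Omega L_z$ to the Hamiltonian,
where $L_z$ is the angular momentum of the displacements. For each of the two
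oscillators, $L_z$ connects the ground state only to the state with one quantum
in each direction of the plane of rotation. The squared matrix element is
$\hbar^2(\omega_\parallel-\omega_\perp)^2/4\omega_\parallel\omega_\perp$. Hence
$\langle L_z\rangle=\mathcal J\Omega$, with
\begin{equation}
 \mathcal J=\sum_\pm
 \frac{\hbar\,(\omega_\parallel-\omega_\perp)^2}
      {2\,\omega_\parallel\omega_\perp(\omega_\parallel+\omega_\perp)}
 \simeq\frac{9\hbar\beta^2}{8\omega}.
\end{equation}
Terms in the magnetic moment that are linear in $\bm\zeta_i$ average to zero,
leaving $m_z=-e_0\langle L_z\rangle/2m_0$. Comparison with Eq.~\eqref{eq:pair}
gives
\begin{equation}
 R^2\eta=-\frac{e_0\mathcal J}{2m_0}=-\tfrac94\,\beta^2q_1 .
\end{equation}
Neither function changes sign, so $\bar q_2$ and $\bar\eta$ are both nonzero in
this model.

Finally, the orientation averaged magnetizability of the pair exceeds that of
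the separate atoms by a Langevin term and a Van Vleck term,
\begin{equation}
 -\frac{e_0}{m_0}\,q_2+\frac23\Big(\frac{e_0}{2m_0}\Big)^2\mathcal J
 =-\frac{e_0}{m_0}\Big(q_2+\frac13R^2\eta\Big).
\end{equation}
The same combination appears when Eqs.~\eqref{eq:V} and \eqref{eq:trial} are
inserted in Eq.~\eqref{eq:main}. The trial state therefore has
$\Phi=-\chi\kappa m_0/e_0$, where $\chi$ now includes the pair terms. An array
of $2\Omega/\kappa$ such vortices per unit area imitates rigid rotation and has
the mean field $-2\chi m_0\Omega/e_0$. This is the value that Larmor's theorem
requires inside a long, rigidly rotating diamagnet.

\end{document}
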